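\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1:}}{\qed\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cl}[1]{[#1]_\sim}

\title{Why do Gaussian paths in a reproducing kernel Hilbert space force nuclearity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steinwart showed that if a Gaussian process has its paths in some reproducing kernel Hilbert space (RKHS) with positive probability, then the RKHS of its covariance function is mapped into suitable $L_2$-spaces by a nuclear operator. We give a one-page proof of this theorem in its full generality. The proof writes down a nuclear representation, using only the boundedness of the normal density, the Riesz representation theorem, and Bessel's inequality. In particular, it needs neither a zero-one law nor the theory of Gaussian measures on infinite dimensional spaces. It also gives an explicit bound on the nuclear norm.
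\end{abstract}

\noindent\textbf{Mathematical Subject Classification (2010).} Primary 60G15, 60G17; Secondary 46E22, 47B10.

\section{Introduction}\label{sec:intro}

Let $X=(X_t)_{t\in T}$ be a centered Gaussian process and $H_X$ be the reproducing kernel Hilbert space (RKHS) of its covariance function. Whether a \emph{given} RKHS $H$ on $T$ contains the paths of $X$ was decided by Driscoll \cite{Dr} under continuity assumptions, and by Luki\'c and Beder \cite[Theorem 7.4]{LB} in general. Their answer is a zero-one law. If $H_X\subset H$ and this inclusion is Hilbert-Schmidt, then some version of $X$ has almost all of its paths in $H$. Otherwise, every version has almost no path in $H$. Karvonen and S{\o}rensen \cite{KS} recently extended this law to separable Banach spaces of functions by means of $\gamma$-radonifying operators.

To exclude \emph{all} spaces $H$ at once, one needs a condition on $X$ itself. For the Wiener measure, a negative result of this type is due to Smolyanov and Uglanov \cite{SU}. A general condition was found by Steinwart \cite[Theorem 3.2]{St}: if the paths lie in $H$ with positive probability, then the natural map $H_X\to L_2(\nu)$ is nuclear for every measure $\nu$ that is compatible with the growth of the functions in $H$. This theorem is the source of the impossibility results in \cite{St}.

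The only proof we know of is the one in \cite[Sections 6.2--6.4]{St}. It uses both halves of the zero-one law, passes to a strongly measurable $H$-valued version with the help of further results from \cite{LB}, and diagonalizes the covariance operator of this version in order to shrink $H$. The map $H_X\to L_2(\nu)$ is then factored through the smaller space into two Hilbert-Schmidt operators.

The purpose of this paper is to prove the theorem directly. We fix a set $A$ of positive probability on which the paths are bounded in $H$, and we never enlarge this set or modify the process. This suffices because a Gaussian variable cannot be much smaller on $A$ than its standard deviation. As a consequence, the $H$-coordinates of each function in $H_X$ are dominated by the $H$-coordinates of the paths on $A$, and Bessel's inequality makes the latter square summable.

The ingredients are not new. Dominating an operator by the linear forms of a random element, through a lower bound for these forms, is the idea behind Schwartz's duality theorem for radonifying maps, see \cite{Sc,Kw}. Our last step is Steinwart's factorization written in coordinates. What we add is a way of combining the two that removes everything in between. None of the results mentioned so far is used in our proofs.

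Section \ref{sec:prelims} fixes the notation, and Section \ref{sec:results} states the theorem and its corollaries. In Section \ref{sec:sobol} we recover from it the threshold of \cite{St} for processes of Sobolev type. The proofs are in Section \ref{sec:proofs}, where the main one is Subsection \ref{subsec:main}.

\section{Preliminaries}\label{sec:prelims}

Let $H$ be an RKHS on $T$ with kernel $k$, see \cite{Ar}. Thus $h(t)=\ip{h}{k(\cdot,t)}_H$ for all $h\in H$ and $t\in T$. Consequently, the functions $k(\cdot,t)$ span a dense subspace, and convergence in $H$ implies pointwise convergence. Following \cite{St}, we call $b:T\to[0,\infty)$ an \emph{envelope} for $H$ if
\begin{equation}\label{eq:env}
|h(t)|\le \norm{h}_H\, b(t)\,,\qquad h\in H,\ t\in T.
\end{equation}
For a measure space $(T,\sB,\nu)$, the measurable functions $T\to\R$ are denoted by $\sL_0(\sB)$, the square integrable ones by $\sL_2(\nu)$, and the Hilbert space of their classes $\cl f$ by $L_2(\nu)$.

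An operator $S$ between Hilbert spaces is \emph{nuclear} if $S=\sum_j\lambda_j(\cdot)\,y_j$ for bounded linear functionals $\lambda_j$ and vectors $y_j$ with $\sum_j\norm{\lambda_j}\norm{y_j}<\infty$. The infimum of these sums is the nuclear norm $\norm S_{\mathrm{nuc}}$. Equivalently, $S$ is compact and its singular numbers $s_n(S)$ are summable, see \cite[Chapter 15]{Pi}.

Given a centered Gaussian process $X=(X_t)_{t\in T}$ on a probability space $(\Omega,\sA,\P)$, we write $k_X(s,t):=\E(X_sX_t)$ and denote the RKHS of $k_X$ by $H_X$. If $H_X\subset\sL_2(\nu)$, we define
\[
I_{X,\nu}:H_X\to L_2(\nu)\,,\qquad f\mapsto\cl f\,.
\]
A \emph{version} of $X$ is a process $Y$ with $\P(X_t=Y_t)=1$ for all $t\in T$. It is again centered Gaussian with covariance function $k_X$. Its paths are written $Y_\bullet(\omega)$.

If $H$ is not separable, then $\norm{Y_\bullet}_H$ need not be measurable. We therefore use the outer probability $\P^*(A):=\inf\{\P(B):A\subset B\in\sA\}$, which is monotone and countably subadditive. Splitting a measurable cover of $A$ along a set $B\in\sA$ gives $\P^*(A)=\P^*(A\cap B)+\P^*(A\setminus B)$. Hence, for every $A\subset\Omega$, the restriction of $\P^*$ to the $\sigma$-algebra $\sA_{|A}:=\{A\cap B:B\in\sA\}$ is additive, and by countable subadditivity it is a measure. For $A\in\sA$ it is just the restriction of $\P$ to $A$.

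\section{General Results}\label{sec:results}

The following theorem contains \cite[Theorem 3.2]{St}. There, $\P$ is assumed to be complete and $\P(\{Y_\bullet\in H\})>0$ is required, which implies our hypothesis. The estimate \eqref{eq:bound} and the last assertion are by-products of our proof.

\begin{theorem}\label{thm:main}
Let $X=(X_t)_{t\in T}$ be a centered Gaussian process on $(\Omega,\sA,\P)$, $Y$ be a version of $X$, and $H$ be an RKHS on $T$ with
\[
\P^*(\{Y_\bullet\in H\})>0\,.
\]
Then $H_X\subset H$. Moreover, if $\sB$ is a $\sigma$-algebra on $T$ with $H_X\subset\sL_0(\sB)$, $b$ is a measurable envelope for $H$, and $\nu$ is a measure on $(T,\sB)$ with $b\in\sL_2(\nu)$, then $I_{X,\nu}:H_X\to L_2(\nu)$ is well-defined and nuclear. In fact,
\begin{equation}\label{eq:bound}
\norm{I_{X,\nu}}_{\mathrm{nuc}}\le\frac{\sqrt8\,R}{p}\,\norm{b}_{\sL_2(\nu)}
\end{equation}
whenever $R>0$ and $p:=\P^*(\{Y_\bullet\in H,\ \norm{Y_\bullet}_H\le R\})>0$. These conclusions remain true if \eqref{eq:env} is only assumed for $h\in H_X$.
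\end{theorem}

Note that $H$ may be non-separable and may contain non-measurable functions, and that $\nu$ need not be $\sigma$-finite. Constant envelopes give the following result, which is \cite[Corollaries 3.3 and 3.4]{St}.

\begin{corollary}\label{cor:bounded}
Let $X$, $Y$, $H$, and $\sB$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item[i)] If all functions in $H$ are bounded, then $I_{X,\nu}$ is well-defined and nuclear for every finite measure $\nu$ on $(T,\sB)$.
\item[ii)] Let $b$ be a measurable envelope for $H$, let $M>0$ be such that $T^*:=\{b\le M\}\neq\emptyset$, and put $X^*:=(X_t)_{t\in T^*}$. Then $H_{X^*}$ consists of bounded measurable functions, and $I_{X^*,\nu}$ is nuclear for every finite measure $\nu$ on $(T^*,\sB_{|T^*})$.
\end{enumerate}
\end{corollary}

\section{Results for RKHSs of Sobolev Type}\label{sec:sobol}

Put $w(x):=(1+|x|^2)^{1/2}$ for $x\in\R^d$. For $s>d/2$, the Sobolev space $H^s(\R^d)$ with norm $\norm{w^s\hat f}_{L_2}$ is an RKHS of bounded continuous functions. We write $H^s(T)$ for the RKHS of their restrictions to $T\subset\R^d$, equipped with the quotient norm. As in \cite{St}, two RKHSs are called \emph{essentially equivalent} if they become the same set after a finite dimensional space of functions has been added to each of them.

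The next result is the characterization from \cite[Theorem 4.1]{St}. We include it to show that the zero-one law is not needed for this application, either.

\begin{theorem}\label{thm:sobol}
Let $T\subset\R^d$ be a bounded Borel set with non-empty interior, $s>d/2$, and $X$ be a centered Gaussian process on $T$. Assume that $H_X$ consists of continuous functions and is essentially equivalent to $H^s(T)$.
\begin{enumerate}
\item[i)] If $s\le d$, then $\P^*(\{Y_\bullet\in H\})=0$ for all RKHSs $H$ on $T$ and all versions $Y$ of $X$.
\item[ii)] If $s>d$ and $d/2<r<s-d/2$, then $H:=H^r(T)+H_X$ is essentially equivalent to $H^r(T)$ and contains all paths of some version of $X$.
\end{enumerate}
\end{theorem}

In \cite{St} it is also stated that, for $s>d$, the space $H$ can be chosen to consist of bounded functions. By \emph{ii)} this is true if the functions in $H_X$ are bounded. This extra assumption is necessary, since $H_X\subset H$. It is not automatic, as $T=(0,1)$ and $H_X=H^2(T)+\operatorname{span}\{t\mapsto1/t\}$ show.

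\begin{example}
The Wiener process $W$ on $[0,1]$ has $H_W=\{h\in H^1([0,1]):h(0)=0\}$, see \cite{Li}. Here $s=d=1$, so no RKHS contains its paths with positive probability.
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main} and its Corollary}\label{subsec:main}

\begin{proofof}{Theorem \ref{thm:main}}
By countable subadditivity there is an $R>0$ for which
\[
A:=\{Y_\bullet\in H,\ \norm{Y_\bullet}_H\le R\}\qquad\text{satisfies}\qquad p:=\P^*(A)>0\,.
\]
Fix any such $R$, let $\mu$ be the measure $\P^*$ on $\sA_{|A}$, and put $c:=(8/p^3)^{1/2}$.

\smallskip\noindent\emph{Step 1: Gaussian variables are not small on $A$.}
Let $Z$ be centered Gaussian with variance $\sigma^2>0$. Its density is at most $1/(2\sigma)$, so $\P(|Z|<p\sigma/2)\le p/2$. Hence $|Z|\ge p\sigma/2$ on a subset of $A$ of $\mu$-measure at least $p/2$. This gives
\begin{equation}\label{eq:small}
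\E Z^2\le c^2\int_AZ^2\,\mathrm d\mu\,,
\end{equation}
which is trivially true for $\sigma=0$ as well.

\smallskip\noindent\emph{Step 2: The paths on $A$ dominate $H_X$.}
Let $k$ be the kernel of $H$. For $h=\sum_{i=1}^na_ik(\cdot,t_i)$ we have $\ip{Y_\bullet}{h}_H=\sum_ia_iY_{t_i}$ on $A$. Since such $h$ are dense, $\ip{Y_\bullet}{h}_H$ is measurable on $A$ for all $h\in H$. Therefore
\[
q(h):=\Bigl(\int_A\ip{Y_\bullet}{h}_H^2\,\mathrm d\mu\Bigr)^{1/2}
\]
defines a seminorm on $H$ with $q(h)\le R\sqrt p\,\norm h_H$. For $f\in H_X$ and $h=\sum_{i=1}^na_ik(\cdot,t_i)$, the reproducing property of $k_X$ and \eqref{eq:small} yield
\[
\Bigl|\sum_ia_if(t_i)\Bigr|
=\Bigl|\Bigl\langle f,\sum_ia_ik_X(\cdot,t_i)\Bigr\rangle_{H_X}\Bigr|
\le\norm f_{H_X}\Bigl\Vert\sum_ia_iY_{t_i}\Bigr\Vert_{L_2(\P)}
\le c\,\norm f_{H_X}\,q(h)\,.
\]
Thus $h\mapsto\sum_ia_if(t_i)$ is a well-defined bounded linear functional on a dense subspace of $H$. Its Riesz representer $g\in H$ satisfies $g(t)=\ip{g}{k(\cdot,t)}_H=f(t)$ for all $t\in T$. So $f\in H$, and by continuity
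\begin{equation}\label{eq:dom}
|\ip fh_H|\le c\,\norm f_{H_X}\,q(h)\,,\qquad f\in H_X,\ h\in H.
\end{equation}

\smallskip\noindent\emph{Step 3: The nuclear representation.}
Let $(h_j)_{j\in J}$ be an orthonormal basis of the closure $H_0$ of $H_X$ in $H$. Being limits of sequences in $H_X$, both in $H$ and pointwise, all $h\in H_0$ are measurable and satisfy \eqref{eq:env}. Hence $h\mapsto\cl h$ is a bounded operator $H_0\to L_2(\nu)$. In particular, $I_{X,\nu}$ is well-defined and
\begin{equation}\label{eq:rep}
I_{X,\nu}f=\sum_{j\in J}\lambda_j(f)\,\cl{h_j}\,,\qquad\text{where }\lambda_j(f):=\ip f{h_j}_H\,.
\end{equation}
By \eqref{eq:dom}, the functional $\lambda_j$ on $H_X$ has norm at most $c\,q(h_j)$. For finite $F\subset J$ we have
\[
\sum_{j\in F}\ip{Y_\bullet}{h_j}_H^2\le R^2\ \text{ on }A
\qquad\text{and}\qquad
\sum_{j\in F}h_j^2(t)\le b^2(t)\ \text{ for }t\in T.
\]
The first estimate is Bessel's inequality. The second is \eqref{eq:env} for $h:=\sum_{j\in F}h_j(t)h_j$, since $h(t)=\norm h_H^2=\sum_{j\in F}h_j^2(t)$. Integrating with respect to $\mu$ and $\nu$, and taking the supremum over $F$, we obtain
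\[
\sum_{j\in J}\norm{\lambda_j}^2\le c^2pR^2=\frac{8R^2}{p^2}
\qquad\text{and}\qquad
\sum_{j\in J}\norm{\cl{h_j}}_{L_2(\nu)}^2\le\norm b_{\sL_2(\nu)}^2\,.
\]
By the Cauchy-Schwarz inequality, \eqref{eq:rep} is a nuclear representation and \eqref{eq:bound} holds.
\end{proofof}

The bound on $\sum_j\norm{\lambda_j}^2$ does not involve $\sB$, $b$, or $\nu$, and it says that the inclusion $H_X\to H$ is Hilbert-Schmidt. The argument has thus also proved the negative half of the Luki\'c-Beder theorem.

\begin{proofof}{Corollary \ref{cor:bounded}}
\emph{i).} By the uniform boundedness principle applied to the point evaluations, $H$ has a constant envelope. It belongs to $\sL_2(\nu)$, so Theorem \ref{thm:main} applies.

\emph{ii).} Restricting a kernel to $T^*$ restricts the functions of its RKHS to $T^*$, see \cite{Ar}. Hence $H_{X^*}$ consists of measurable functions. Moreover, the RKHS $H_{|T^*}$ consists of bounded functions, and it contains $Y_\bullet(\omega)_{|T^*}$ whenever $Y_\bullet(\omega)\in H$. Theorem \ref{thm:main} gives $H_{X^*}\subset H_{|T^*}$, and \emph{i)} gives the nuclearity.
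\end{proofof}

\subsection{Proof of Theorem \ref{thm:sobol}}

\begin{proofof}{Theorem \ref{thm:sobol}}
By assumption, $V:=H_X\cap H^s(T)$ has finite codimension in both spaces. It is complete for the sum of the two norms, and a bounded operator between Banach spaces whose range has finite codimension has closed range. Hence $V$ is closed in both spaces and the two norms are equivalent on $V$. Let $\kappa$ be its codimension in $H^s(T)$.

\emph{i).} Assume that $\P^*(\{Y_\bullet\in H\})>0$, so that $H_X\subset H$ by Theorem \ref{thm:main}. We localize by the Baire argument of \cite{St}. The function
\[
b(t):=\sup\{|f(t)|:f\in H_X,\ \norm f_H\le1\}
\]
is finite and lower semi-continuous, so by Baire's theorem it is bounded on some open cube $Q\subset T$. Since $b$ satisfies \eqref{eq:env} for all $h\in H_X$, Theorem \ref{thm:main} shows that $I_{X,\nu}$ is nuclear for the Lebesgue measure $\nu$ on $Q$.

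Now fix a non-zero $\varphi\in C_c^\infty(Q)$ and an integer $N\ge s$. Divide $Q$ into $m^d$ congruent cubes, and let $U_m$ be the span of the $m^d$ rescaled copies of $\varphi$ supported in these cubes. As the supports are disjoint, scaling gives $\norm u_{H^N(\R^d)}\le C_1m^N\norm u_{L_2}$ for $u\in U_m$, where all constants $C_i$ are independent of $m$. H\"older's inequality on the Fourier side then yields
\[
\norm u_{H^s(\R^d)}\le\norm u_{L_2}^{1-s/N}\norm u_{H^N(\R^d)}^{s/N}\le C_2m^s\norm u_{L_2}\,.
\]
After restriction to $T$, we thus have $\norm u_{H_X}\le C_3m^s\norm{I_{X,\nu}u}_{L_2(\nu)}$ on $U_m\cap V$, a space of dimension at least $m^d-\kappa$. By the min-max principle, $s_{m^d-\kappa}(I_{X,\nu})\ge m^{-s}/C_3$ for $m^d>\kappa$. On the other hand, the singular numbers are decreasing and summable, so $n\,s_n(I_{X,\nu})\to0$. Hence $m^{d-s}\to0$, that is, $s>d$.

\emph{ii).} Since $V\subset H^r(T)$, the RKHS $H$ is the sum of $H^r(T)$ and a finite dimensional space. Choose $\chi\in C_c^\infty(\R^d)$ with $\chi=1$ on $T$. Up to a constant, the Fourier transform identifies the map $f\mapsto\chi f$ from $H^s(\R^d)$ to $H^r(\R^d)$ with the integral operator on $L_2$ that has the kernel
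\[
w(x)^r\,\hat\chi(x-y)\,w(y)^{-s}\,.
\]
This kernel is square integrable, because $w(x)\le\sqrt2\,w(x-y)\,w(y)$, the function $\hat\chi$ decays rapidly, and $2(s-r)>d$. Composing with the minimal norm extension and the restriction to $T$, we see that $H^s(T)\to H^r(T)$ is Hilbert-Schmidt. Therefore the inclusion $H_X\to H$ is Hilbert-Schmidt on $V$, and hence on $H_X$.

Let $(e_i)$ be an orthonormal basis of $H_X$. It is countable, since $\sum_i\norm{e_i}_H^2<\infty$. The isometry $H_X\to L_2(\P)$ with $k_X(\cdot,t)\mapsto X_t$ maps $(e_i)$ to an orthonormal system $(\xi_i)$ with $X_t=\sum_i\xi_ie_i(t)$ in $L_2(\P)$. For finite sets $F$ we have $\E\norm{\sum_{i\in F}\xi_ie_i}_H^2=\sum_{i\in F}\norm{e_i}_H^2$, so $\sum_i\xi_ie_i$ converges in $L_2(\P;H)$. Evaluating an $H$-valued representative of the limit at each $t\in T$ gives the desired version.
\end{proofof}

\end{document}
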